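# The equivariant $p$-adic Artin conjecture for arbitrary orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrás conjectured that the smoothed equivariant $p$-adic Artin $L$-function of a one-dimensional admissible $p$-adic Lie extension is a reduced norm from every order containing the Iwasawa algebra. He deduced this from the main conjecture for maximal and for graduated orders. We show that the conjecture is false for every odd prime $p$, already over $\mathbb Q$. Under the $\mu=0$ hypothesis, we prove it for all orders as soon as the smoothing set contains enough places that split in a suitable finite layer.

## Introduction

Greenberg's $p$-adic Artin conjecture [Gre83], now a theorem, says that the numerator of a $p$-adic Artin $L$-function is given by an integral power series. For abelian extensions there is an equivariant refinement: by Deligne and Ribet [DR80], the smoothed $L$-functions of all characters come from one element of the Iwasawa algebra. This paper studies how far that remains true for nonabelian extensions.

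Let $p$ be an odd prime, and let $\mathcal L/K$ be a Galois extension of totally real fields, where $K$ is a number field and $\mathcal L$ is finite over its cyclotomic $\mathbb Z_p$-extension $K_\infty$. Then $\mathcal G=\mathrm{Gal}(\mathcal L/K)=H\rtimes\Gamma$ with $H$ finite and $\Gamma\simeq\mathbb Z_p$. Let $\Gamma_0\subseteq\Gamma$ be open and central in $\mathcal G$, and let $\mathcal Q(\mathcal G)$ be the total ring of quotients of the Iwasawa algebra $\Lambda(\mathcal G)$.

Let $S$ be a finite set of places of $K$ containing the ramified and the infinite ones, and let $T$ be a nonempty finite set of places disjoint from $S$. Write $\Phi_S$ for the equivariant $p$-adic Artin $L$-function of Ritter and Weiss, $\varphi_v$ for a Frobenius element at $v$, and $\mathrm{nr}$ for the reduced norm. The smoothed $L$-function is
$$\Phi_S^T=\Phi_S\prod_{v\in T}\mathrm{nr}(1-\varphi_v).$$

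**Conjecture** (Forrás [For24, Conjecture 3.4]). *For every $\Lambda(\Gamma_0)$-order $\mathfrak M$ in $\mathcal Q(\mathcal G)$ containing $\Lambda(\mathcal G)$, there is an $x\in\mathfrak M\cap\mathcal Q(\mathcal G)^\times$ with $\mathrm{nr}(x)=\Phi_S^T$.*

Assuming the equivariant main conjecture, Forrás proved this for maximal orders [For24, §7], extending work of Nichifor and Palvannan [NP19]. He later treated graduated orders [For25, Corollary 4.3]. For $\mathfrak M=\Lambda(\mathcal G)$ he proved it when $p$ does not divide the order of the commutator subgroup of $\mathcal G$.

### Main results

The first theorem removes all restrictions on the order and on the group, at the price of a condition on $T$.

**Theorem A.** *Suppose that $\mathcal L/K$ satisfies the $\mu=0$ hypothesis. Then there are an open central subgroup $U\subseteq\mathcal G$ and an integer $c\geq1$ with the following property. The conjecture holds for every order $\mathfrak M$, including $\Lambda(\mathcal G)$, for every $S$, and for every $T$ containing at least $c$ places with Frobenius in $U$. If no simple component of $\mathcal Q(\mathcal G)$ is a noncommutative skew field, one can take $c=1$.*

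The second theorem shows that a condition on $T$ is necessary, so the conjecture as stated is false.

**Theorem B.** *Let $p$ be any odd prime, and let*
$$\mathcal G=(C_p^2\rtimes C_2)\times C_2\times C_p^4\times\mathbb Z_p,$$
*where $C_2$ acts on $C_p^2$ by inversion. For every $b\ge1$ there is an extension $\mathcal L/\mathbb Q$ as above, with group $\mathcal G$ and $\mu=0$, such that the following holds. Let $S$ consist of the ramified and infinite places, and suppose that at most $b$ places of $\mathbb Q_\infty$ lie above $T$. Then:*

1. *$\Phi_S^T$ is not the reduced norm of an element of $\Lambda(\mathcal G)$;*
2. *every maximal order containing $\Lambda(\mathcal G)$ has a suborder $\mathfrak M\supseteq\Lambda(\mathcal G)$ of finite index for which the conjecture fails.*

By Chebotarev's theorem, it follows that $U$ and $c$ in Theorem A cannot be chosen in terms of the group $\mathcal G$ alone. Theorem B is unconditional. We do not know whether the hypothesis $\mu=0$ in Theorem A can be weakened to the main conjecture.

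For Theorem A, we represent a class in $K_1$ by one element that is integral at $p$ and by another that is integral away from $p$. Their quotient is then approximated by commutators with cyclotomic denominators. In matrix components this is the classical argument for strong approximation by elementary matrices. In skew field components we work instead in a tensor algebra and use the logarithm modulo additive commutators, as in the theory of noncommutative Witt vectors [Hes97].

Nichifor and Palvannan observed that Dieudonné determinants of integral matrices need not be integral [NP19, §2]. Theorem B requires an obstruction that occurs in arithmetic. We compute the leading term of a Deligne–Ribet measure from linking numbers of four primes, in the spirit of Koch's presentations of Galois groups [Koc02], and show that it does not factor as the conjecture would require.

### Outline

Sections 1 and 2 collect the algebraic and arithmetic input. Section 3 studies commutators in a tensor algebra, and Section 4 proves Theorem A. Section 5, which is independent of Sections 3 and 4, proves Theorem B.

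### Notation and conventions

We abbreviate $\Lambda=\Lambda(\mathcal G)$ and $\mathcal Q=\mathcal Q(\mathcal G)$, and fix topological generators $\gamma$ of $\Gamma$ and $\gamma_0$ of $\Gamma_0$. The image of $g\in\mathcal G$ in $\Gamma$ is $\bar g$. The class of an invertible matrix $\alpha$ in $K_1(\mathcal Q)$ is $[\alpha]$. For ring elements, $[a,b]=ab-ba$. For groups, $[G,G']$ is the commutator subgroup.

## 1. Algebraic preliminaries

### 1.1. Iwasawa algebras

Put
$$t=\gamma_0-1,\qquad R=\Lambda(\Gamma_0)=\mathbb Z_p[[t]],\qquad \mathfrak m=(p,t),\qquad \omega_k=\gamma_0^{p^k}-1 .$$
The ring $\Lambda$ is free of finite rank over $R$. The ring $\mathcal Q=\Lambda\otimes_R\mathrm{Frac}(R)$ is semisimple, and its central idempotents lie in $\mathbb Q_p[H]$ [RW04, Propositions 5 and 6]. With $\Lambda_{(p)}=\Lambda\otimes_RR_{(p)}$ we have
$$\Lambda[1/p]\cap\Lambda_{(p)}=\Lambda. \tag{1.1}$$
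We give $\mathcal Q$ the ring topology in which the $p^N\Lambda_{(p)}$ form a basis of neighbourhoods of zero. Finally, put
$$\mathfrak A=\Lambda[1/p,\ 1/\omega_0,\ 1/\omega_1,\ \dots].$$

### 1.2. Dieudonné determinants

If $B$ is a semilocal ring, such as $\Lambda$ or $\Lambda_{(p)}$, then $B^\times\to K_1(B)$ is surjective [CR87, §40]. If $D$ is a skew field, the kernel of $\mathrm{GL}_n(D)\to K_1(D)$ is $[D^\times,D^\times]$ for $n=1$, and is generated by elementary matrices for $n\ge2$ [Die43].

The next lemma is a variant of the diagonal reduction used in [NP19] and [For24].

**Lemma 1.1.** *Let $\alpha\in M_m(\Lambda)\cap\mathrm{GL}_m(\Lambda_{(p)})$. Then $[\alpha]=[w]$ for some $w\in\Lambda[1/p]\cap\mathcal Q^\times$.*

*Proof.* Choose a distinguished polynomial $s\in R$ with $s\alpha^{-1}\in M_m(\Lambda)$. Weierstraß division gives $\alpha=\alpha_0+ts\beta$, where $\beta\in M_m(\Lambda)$ and $\alpha_0$ has entries in the graded ring $\mathcal B=\bigoplus_{j\in\mathbb Z}\mathbb Q_p[H]\gamma^j$. We have $\alpha_0\alpha^{-1}=1-t\beta s\alpha^{-1}\in\mathrm{GL}_m(\Lambda)$, and the class of this matrix is represented by a unit of $\Lambda$. So it suffices to treat $\alpha_0$.

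Write $1=\sum f_i$ with orthogonal primitive idempotents of $\mathbb Q_p[H]$. By Schur's lemma, every nonzero homogeneous element of $f_i\mathcal Bf_j$ has an inverse in $f_j\mathcal Bf_i$. Hence $\mathcal B$ is a product of full matrix rings over rings $f_i\mathcal Bf_i$, and these are Euclidean for the function "highest degree minus lowest degree".

In each factor, elementary row operations therefore make $\alpha_0$ triangular. Take the corresponding component of $w$ to be $\mathrm{diag}(d,1,\dots,1)$, where $d$ is the product of the diagonal entries. ∎

## 2. Equivariant $L$-functions and the main conjecture

For an Artin representation $\theta$ of $\mathcal G$ and $x\in\mathcal Q^\times$, let $\det_\theta(x)$ be the determinant of the image of $x$ under the map induced by $g\mapsto\theta(g)\otimes\bar g$. The reduced norm of $x$ corresponds to the family $(\det_\theta(x))_\theta$. Under the same correspondence, $\Phi_S$ is the family of $S$-truncated $p$-adic Artin $L$-functions [RW04, §§3–4]. We use three standard properties.

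* **(L1)** These $L$-functions are invariant under inflation and induction.
* **(L2)** For $v\notin S$ we have $\Phi_{S\cup\{v\}}=\Phi_S\cdot\mathrm{nr}(1-\mathfrak N(v)^{-1}\varphi_v)$, where $\mathfrak N$ is the absolute norm.
* **(L3)** If $\mathcal G$ is abelian, then $(1-g)\Phi_S\in\Lambda$ for all $g\in\mathcal G$ [DR80, Ser78]. In particular, $\Phi_S$ has an integral image under a continuous ring homomorphism on $\Lambda$ that sends some group element to $-1$.

Let $X_S$ be the Galois group of the maximal abelian pro-$p$ extension of $\mathcal L$ unramified outside $S$. The *$\mu=0$ hypothesis* says that $X_S$ is finitely generated over $\mathbb Z_p$. It does not depend on $S$. It holds when $\mathcal L$ is a pro-$p$ extension of an abelian number field [FW79, Iwa73].

We use the main conjecture, proved under this hypothesis by Ritter–Weiss [RW11] and Kakde [Kak13], in the following form.

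**Proposition 2.1.** *Assume $\mu=0$. There are an exact sequence of $\Lambda$-modules*
$$0\to X_S\to Y\to\Lambda/t\Lambda\to\mathbb Z_p\to0$$
*and a matrix $\alpha\in M_m(\Lambda)\cap \mathrm{GL}_m(\Lambda_{(p)})$ with cokernel $Y$ such that $\mathrm{nr}(\alpha)=\Phi_S\,\mathrm{nr}(t)$.*

*Proof.* Ritter and Weiss construct an extension of the augmentation ideal of $\Lambda$ by $X_S$ that has projective dimension at most one [RW04, §4]. Let $Y$ be its quotient by the submodule generated by a lift of $t$. Then $Y$ also has projective dimension at most one, and it sits in the stated sequence.

Let $\partial:K_1(\mathcal Q)\to K_0(\Lambda,\mathcal Q)$ be the connecting map. The main conjecture states that $[Y]-[\Lambda/t\Lambda]=\partial\zeta_S$ for some $\zeta_S$ with $\mathrm{nr}(\zeta_S)=\Phi_S$. Thus $[Y]$ maps to zero in $K_0(\Lambda)$, and by the Krull–Schmidt theorem $Y$ is the cokernel of a square matrix $\alpha$.

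The classes $[\alpha]$ and $\zeta_S[t]$ differ by the class of a unit of $\Lambda$, which we absorb into $\alpha$. Finally, $Y\otimes_RR_{(p)}=0$ because $Y$ is finitely generated over $\mathbb Z_p$. ∎

## 3. Commutators in a completed tensor algebra

Let $A=\langle\xi\rangle\times\Gamma_1$, where $\xi$ has finite order prime to $p$, and $\Gamma_1\simeq\mathbb Z_p$ contains $\Gamma_0$ as a proper open subgroup. Let $\gamma_1$ generate $\Gamma_1$, and put
$$g=\xi\gamma_1,\qquad n=(A:\Gamma_0),\qquad X=\gamma_1-1 .$$
Let $C$ be the $p$-adic completion of $R_{(p)}$, and set $\mathcal E^\circ=\Lambda(A)$ and $\mathcal E=\mathcal E^\circ\otimes_RC$. Then $1,g,\dots,g^{n-1}$ is a $C$-basis of $\mathcal E$. Moreover $g^n\in C^\times$ and $X\in\mathcal E^\times$.

Let $\mathcal F_j$ be the $(j+1)$-fold tensor power of $\mathcal E$ over $C$, with pure tensors written as $e_0\pi e_1\pi\cdots\pi e_j$. Concatenation makes $\mathcal F=\prod_{j\ge0}\mathcal F_j$ a $C$-algebra, which we give the product of the $p$-adic topologies. Put $\mathcal F_+=\prod_{j\geq1}\mathcal F_j$. Define $\mathcal F^\circ\subset\mathcal F$ in the same way from $\mathcal E^\circ$ and $R$.

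Let $L_j\subseteq\mathcal F_j$ be the span of the additive commutators of degree $j$. Let $\mathcal W$ be the set of $v\in1+\mathcal F_+$ such that, for each $j$, the degree $j$ part of $\log v$ lies in $L_j\otimes\mathbb Q$.

**Lemma 3.1.**

1. *The $C$-module $\mathcal F_j/L_j$ is free.*
2. *$\mathcal W$ is a closed subgroup. It contains $[\mathcal F^\times,\mathcal F^\times]$ and all $(1+\pi a)(1+a\pi)^{-1}$ with $a\in\mathcal F$.*

*Proof.* (1) Call $g^{a_0}\pi\cdots\pi g^{a_j}$, with $a_i\in\mathbb Z$, a word of weight $\sum a_i$. A word depends only on its weight and on the $a_i$ modulo $n$. The words of weight in $[0,n)$ form a basis of $\mathcal F_j$, and every word is a power of $g^n$ times one of them. For words $m,m'$, the products $mm'$ and $m'm$ have the same weight. So $L_j$ is spanned by differences of basis elements.

(2) By the Campbell–Hausdorff formula, the logarithm induces a continuous homomorphism $1+\mathcal F_+\to\prod_j(\mathcal F_j/L_j)\otimes\mathbb Q$, whose kernel is $\mathcal W$. It is invariant under conjugation by $\mathcal F^\times=\mathcal E^\times\ltimes(1+\mathcal F_+)$. As $\mathcal E$ is commutative, $\mathcal W$ contains all commutators. Finally, $(\pi a)^k-(a\pi)^k$ is an additive commutator for each $k$. ∎

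Put $\zeta=1-\pi$. Let $\mathcal V\subseteq\mathcal F^\times$ be the subgroup generated by $(\mathcal F^\circ)^\times$, by $X$, and by the elements
$$1+\omega_k^{-1}(1-\zeta^i)=(\gamma_0^{p^k}-\zeta^i)/\omega_k\qquad(i,k\geq0).$$

**Proposition 3.2.** *The group $[\mathcal V,\mathcal V]$ is dense in $\mathcal W$.*

*Proof.* Let $N\subseteq\mathcal W$ be its closure; it is normalised by $\mathcal V$. For $j\ge1$, let $N_j$ be the additive group of those $m\in\mathcal F_j$ for which $N$ contains an element $1+m+(\text{higher degree})$. By Lemma 3.1(1), the leading term of an element of $\mathcal W$ lies in the corresponding $L_j$. By successive approximation, it suffices to show that $N_j=L_j$ for all $j$.

Products $\prod_iv_i^{p^i}$ with $v_i\in N$ converge in $N$, so it even suffices to prove this modulo $p$. A bar denotes reduction modulo $p$, and $\mathfrak n_j$ is the image of $N_j$ in $\bar L_j\subseteq\bar{\mathcal F}_j$.

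Let $J$ be the kernel of the multiplication map $\bar{\mathcal E}\otimes\bar{\mathcal E}\to\bar{\mathcal E}$, where the tensor product is over $\bar C=\mathbb F_p((t))$. It is the ideal generated by $\sigma-1$, where $\sigma=g\otimes g^{-1}$. Fix $j$, embed $\bar{\mathcal E}\otimes\bar{\mathcal E}$ in $\bar{\mathcal F}_j$ by $e\otimes e'\mapsto e\pi^je'$, and put $\mathfrak n=\mathfrak n_j\cap J$. The first three steps show that $\mathfrak n=J$.

*Step 1: some elements of $\mathfrak n$.* For an indeterminate $\theta$, consider
$$v(\theta)=\prod_{i=0}^j\bigl(1+\theta(1-\zeta^i)\bigr)^{(-1)^i\binom ji}\in\mathbb Z[\theta][[\pi]].$$
The coefficient of $\pi^l$ in $\log(1+\theta(1-\zeta^i))$ is a polynomial in $i$ of degree at most $l$. Hence $v(\theta)=1+\lambda_j(\theta)\pi^j+\cdots$ with $\lambda_j\in\mathbb Z[\theta]$. Computing modulo $\theta^2$ gives $\lambda_j\equiv-\theta$. So $\lambda=\lambda_j(1/t)\in\bar C$ has a pole. We have $v(\omega_k^{-1})\in\mathcal V$, and its leading term reduces to $\lambda^{p^k}\pi^j$.

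Let $u\in(\mathcal E^\circ)^\times\cup\{X\}$. Conjugation by $u$ acts on $\bar{\mathcal E}\otimes\bar{\mathcal E}$ as multiplication by $u\otimes u^{-1}$, and it preserves $\mathfrak n$. Taking commutators of $u$ with elements of $1+\mathcal F_j^\circ$ and with $v(\omega_k^{-1})$, we get
$$(u\otimes u^{-1}-1)(\bar{\mathcal E}^\circ\otimes\bar{\mathcal E}^\circ)\subseteq\mathfrak n,\qquad \lambda^{p^k}(u\otimes u^{-1}-1)\in\mathfrak n. \tag{3.1}$$
The case $u=g$ shows that $\mathfrak n$ is open, hence closed, in the $t$-adic topology of $J$.

*Step 2: $J^2\subseteq\mathfrak n$.* Let $V$ be the largest $\bar C$-subspace of $\mathfrak n$. It is stable under every $u\otimes u^{-1}$ as above. Put
$$\delta_a=g^a\otimes1-1\otimes g^a=(\sigma^a-1)(1\otimes g^a).$$
For $c\in\bar C$ and large $k$, the element $u_k=1+c\lambda^{-p^k}g^a$ lifts to a unit of $\mathcal E^\circ$. As $k\to\infty$,
$$\lambda^{p^k}(u_k\otimes u_k^{-1}-1)=c\,\delta_a\,(1\otimes u_k^{-1})\longrightarrow c\,\delta_a .$$
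Thus $\delta_a\in V$ and $\delta_aV\subseteq V$. Consequently $V$ contains
$$(\sigma-1)\delta_a-\delta_1\delta_{a-1}=\sigma^{a-1}(\sigma-1)^2(1\otimes g^a)$$
and its multiples by powers of $\sigma$. These elements span $J^2$.

*Step 3: $\mathfrak n=J$.* The ring $\bar{\mathcal E}$ is a product of fields $\kappa((X))$ with $\kappa$ finite. Since $\Gamma_0\ne\Gamma_1$, we have $J/J^2=\Omega_{\bar{\mathcal E}/\bar C}=\bar{\mathcal E}\,dX$, and $u\otimes u^{-1}-1$ corresponds to $du/u$. By (3.1), $\mathfrak n/J^2$ contains $\bar{\mathcal E}^\circ dX/X$ and all $\lambda^{p^k}du/u$.

Suppose that $\mathfrak n\neq J$. By residue duality there is, in some factor, a nonzero $h\in X\kappa[[X]]$ such that
$$\mathrm{Tr}_{\kappa/\mathbb F_p}\mathrm{Res}\,(h\lambda^{p^k}du/u)=0\qquad\text{for all }k\ge0\text{ and }u\in\kappa[[X]]^\times.$$
Write $h=h_0^{p^s}$ with $dh_0\ne0$. Take $k>s$, put $f=h_0\lambda^{p^{k-s}}$, and let $M$ be the pole order of $\lambda^{p^{k-s}}$ in $X$. The Cartier operator fixes $du/u$, so $\mathrm{Res}(f^p\,du/u)=\mathrm{Res}(f\,du/u)^p$. Hence $\mathrm{Tr}\,\mathrm{Res}(f\,du/u)=0$ for all units $u$.

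For $u=1+z$ with $\mathrm{ord}_Xz>M/2$ we have
$$\mathrm{Res}(f\,du/u)=\mathrm{Res}(f\,dz)=-\mathrm{Res}(z\,df).$$
But $df=\lambda^{p^{k-s}}dh_0$ has a pole of order $M-\mathrm{ord}_X(dh_0)$, which exceeds $M/2+1$ for large $k$. A suitable monomial $z$ then gives a residue with nonzero trace, a contradiction.

*Step 4: $\mathfrak n_j=\bar L_j$.* For $j=1$ we have $\bar L_1=J$, so let $j\ge2$. Take commutators of elements of $1+\mathcal F^\circ_{j-1}$ with $1+\omega_k^{-1}\pi$ and with elements of $N$. Since $\bar{\mathcal F}_{j-1}=\bigcup_k\omega_k^{-1}\bar{\mathcal F}^\circ_{j-1}$, and $\mathfrak n_1=\bar L_1$ is a $\bar C$-space, we obtain
$$[\pi,m]\in\mathfrak n_j,\qquad[z,m]\in\mathfrak n_j\qquad(m\in\bar{\mathcal F}_{j-1},\ z\in\bar L_1).$$
For $e\in\bar{\mathcal E}$, it follows that $\mathfrak n_j$ contains
$$[e,zm]=[ez,m]-[z,me]\qquad\text{and}\qquad[e,[\pi,m]]=[[e,\pi],m]+[\pi,[e,m]].$$
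Hence, modulo $\mathfrak n_j$,
$$[e,e_0\pi m]\equiv[e,\pi e_0m]\equiv[e,e_0m\pi].$$
Applying this $j$ times gives $[e,e_0\pi\cdots\pi e_j]\equiv[e,e_0\cdots e_j\pi^j]$, and the right-hand side lies in $J\subseteq\mathfrak n_j$. The identity $[ab,c]=[a,bc]+[b,ca]$ shows that the commutators with $\pi$ and with elements of $\bar{\mathcal E}$ span $\bar L_j$. ∎

## 4. Dimension reduction over the Iwasawa algebra

### 4.1. Matrix components

**Lemma 4.1.** *Let $g\in\mathcal Q^\times$ be a product of elementary matrices in the simple components of $\mathcal Q$. Every neighbourhood of $g$ contains a product $g'$ of elementary matrices such that $(\omega_k/t)g'\in\Lambda[1/p]$ for some $k$.*

*Proof.* Write $g=\prod_{i=1}^r(1+\nu_i)$ with each factor elementary. Choose a distinguished polynomial $s$ with $s\nu_i\in\Lambda[1/p]$ for all $i$. Given $N$, choose $l\geq 1$ with $\mathfrak m^l\subseteq sR+p^NR$.

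The elements $h_i=\omega_{il}/\omega_{(i-1)l}$ lie in $\mathfrak m^l$ and are units of $R_{(p)}$. Write $h_i\equiv sq_i \pmod{p^N}$ with $q_i\in R$, and put
$$g'=\prod_{i=1}^r\Bigl(1+\frac{sq_i}{h_i}\nu_i\Bigr).$$
Then $g'\to g$ as $N\to\infty$. Moreover $h_1\cdots h_r\,g'\in\Lambda[1/p]$, and $h_1\cdots h_r=\omega_{rl}/t$. ∎

### 4.2. Skew field components

Let $e$ be a central idempotent such that $D=\mathcal Qe$ is a noncommutative skew field. The ring $\Sigma=\Lambda e$ is finite over the complete local ring $R$ and has no nontrivial idempotents. So it is local, with finite residue field.

The group $\mathcal Ge\cap(1+\mathrm{rad}\,\Sigma)$ is thus a normal pro-$p$ subgroup of $\mathcal Ge$, with cyclic quotient of order prime to $p$. Its intersection with $He$ is a finite $p$-subgroup of $D^\times$. It contains no $C_p^2$, so it is cyclic, say generated by $\zeta_0$. Therefore $He=\langle\zeta_0\rangle\rtimes\langle\xi\rangle$, with $\xi$ of order prime to $p$.

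The coset $\gamma\langle\zeta_0\rangle$ is stable under conjugation by $\xi$. Since $H^1(\langle\xi\rangle,\langle\zeta_0\rangle)=0$, it contains an element $\gamma_1$ commuting with $\xi$. Hence
$$\mathcal Ge=\langle\zeta_0\rangle\rtimes A,\qquad A=\langle\xi\rangle\times\Gamma_1,\qquad\Gamma_1=\overline{\langle\gamma_1\rangle}\simeq\mathbb Z_p .$$
For the rest of Section 4, we shrink $\Gamma_0$ so that its image is a proper subgroup of $\Gamma_1$ for each such $e$.

**Proposition 4.2.** *Let $\mathcal U=(\mathfrak Ae)^\times$. Then $[\mathcal U,\mathcal U]$ is dense in $[D^\times,D^\times]$.*

*Proof.* As $D$ is noncommutative, $\pi_0=1-\zeta_0$ is nonzero. Put $B=\Lambda_{(p)}e$. We have $\pi_0B=B\pi_0$, because $\langle\zeta_0\rangle$ is normal. A power of this ideal equals $pB$, because $\mathbb Z_p[\zeta_0]\subset D$ is a domain. Likewise $\mathbb Z_p[\xi]\subset D$ is a domain, so $\kappa=\mathbb Z_p[\xi]/(p)$ is a field and $B/\pi_0B=\kappa((X))$.

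It follows that $D^\times$ is generated by $\pi_0$, by $X$, by the image of $\Lambda(A)^\times$, and by the normal subgroup $U^1=1+\pi_0B$. In particular $D^\times=\mathcal U\,U^1$, whence
$$[D^\times,D^\times]=[\mathcal U,\mathcal U]\cdot[D^\times,U^1]. \tag{4.1}$$

Sending $\pi$ to $\pi_0$ defines a continuous surjective homomorphism $\iota:\mathcal F\to\Sigma\otimes_RC$ onto the $p$-adic completion of $B$. It maps $\mathcal F^\circ$ into $\Sigma$. The elements $X$ and $\gamma_0^{p^k}-\zeta_0^i$ each divide some $\omega_l$, so $\iota(\mathcal V)\subseteq\mathcal U$. By Proposition 3.2, $\iota(\mathcal W)$ lies in the closure of $[\mathcal U,\mathcal U]$.

The $x\in D^\times$ with $xvx^{-1}v^{-1}\in\iota(\mathcal W)$ for all $v\in U^1$ form a subgroup. Each $v\in U^1$ has the form $\iota(1+a\pi)$. By Lemma 3.1(2), the subgroup therefore contains $X$, $U^1$ and the image of $\Lambda(A)^\times$. It also contains $\pi_0$, since
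$$\pi_0v\pi_0^{-1}v^{-1}=\iota\bigl((1+\pi a)(1+a\pi)^{-1}\bigr).$$
Thus $[D^\times,U^1]\subseteq\iota(\mathcal W)$, and (4.1) finishes the proof. ∎

### 4.3. Proof of Theorem A

**Theorem 4.3** (Dimension reduction). *Let $\alpha\in M_m(\Lambda)\cap\mathrm{GL}_m(\Lambda_{(p)})$. There are $k\ge0$, $c\ge1$ and $x\in\Lambda\cap\mathcal Q^\times$ such that*
$$[x]=[\alpha]\cdot[\omega_k^c/t].$$
*If no simple component of $\mathcal Q$ is a noncommutative skew field, one can take $c=1$.*

*Proof.* We have $[\alpha]=[y]=[w]$ with $y\in\Lambda_{(p)}^\times$ and, by Lemma 1.1, $w\in\Lambda[1/p]$. The element $g=yw^{-1}$ has trivial class. So it equals $1$ in the commutative components. It is a product of commutators in the other skew field components, and a product of elementary matrices in the remaining ones.

By Lemma 4.1 and Proposition 4.2, there is a $g'\in\mathfrak A\cap\mathcal Q^\times$ with trivial class and with $(g'-g)w\in\Lambda_{(p)}$. Choose $k$ and $c$ such that $(\omega_k^c/t)g'\in\Lambda[1/p]$. If Proposition 4.2 is not needed, Lemma 4.1 allows $c=1$.

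Since $g'w=y+(g'-g)w$ lies in $\Lambda_{(p)}$, the element $x=(\omega_k^c/t)g'w$ lies in $\Lambda$ by (1.1). ∎

*Proof of Theorem A.* Let $S_0$ be the set of ramified and infinite places. Proposition 2.1 and Theorem 4.3 give an $x\in\Lambda\cap\mathcal Q^\times$ with $\mathrm{nr}(x)=\Phi_{S_0}\mathrm{nr}(\omega_k^c)$. Put $U=\Gamma_0^{p^k}$.

If $\varphi_v\in U$, then $1-\varphi_v\in\omega_kR$. So for $S$ and $T$ as in the theorem, the element
$$x\,\omega_k^{-c}\prod_{v\in T}(1-\varphi_v)\prod_{v\in S\setminus S_0}\bigl(1-\mathfrak N(v)^{-1}\varphi_v\bigr)$$
lies in $\Lambda\subseteq\mathfrak M$. By (L2) its reduced norm is $\Phi_S^T$. ∎

## 5. Counterexamples

In this section $\Gamma_0=\Gamma$ and $\mathcal O=\mathbb F_p[[t]]$.

### 5.1. An obstruction to factorisation

Let $\mathcal P=\mathcal O[X_1,X_2,Y_1,\dots,Y_4]$, and let $I\subset\mathcal P$ be the ideal generated by $Y_1Y_2$, $Y_3Y_4$ and $(Y_1,\dots,Y_4)^3$.

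**Lemma 5.1.** *For every $\nu$ there is an $n\geq1$ such that the congruence*
$$BC\equiv f\,\bigl(m_{13}X_1^2Y_2Y_4+m_{24}X_2^2Y_1Y_3+m_{14}X_1X_2Y_2Y_3+m_{23}X_1X_2Y_1Y_4\bigr) \tag{5.1}$$
*modulo $(I,t^{p^n})$ has no solution subject to the following conditions:*

* *$B,C\in\mathcal P$ are homogeneous of degree one in $X_1,X_2$;*
* *$f\in\mathcal O$ has order at most $\nu$;*
* *$m_{13},m_{14},m_{24}\in\mathcal O^\times$ and $m_{23}\in t\mathcal O$.*

*Proof.* Otherwise, by compactness, there is a solution modulo $I$. Write $B=B_0+\sum_kB_kY_k+\cdots$, and similarly for $C$. The coefficients are linear forms in $X_1,X_2$.

Suppose that $B_0\ne0$. Then $C_0=C_1=\dots=C_4=0$. The coefficients of $Y_2Y_4$ and $Y_1Y_3$ show that $B_0$ divides both $X_1^2$ and $X_2^2$ over $\mathbb F_p((t))$, which is impossible. So $B_0=0$, and likewise $C_0=0$.

The coefficient of $Y_k^2$ now gives $B_kC_k=0$ for each $k$. Put $D_{kl}=B_kC_l+B_lC_k$. By (5.1), the forms $D_{24}$, $D_{23}$ and $D_{13}$ are nonzero. After exchanging $B$ and $C$ if necessary, we have $B_2\ne0$ and $C_2=0$. Then $D_{24}=B_2C_4$ and $D_{23}=B_2C_3$, which forces $B_3=B_4=0$. Hence $D_{13}=B_1C_3$ and $D_{14}=B_1C_4$.

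We conclude that $D_{13}D_{24}=D_{14}D_{23}$. This says that $m_{13}m_{24}=m_{14}m_{23}$, a contradiction. ∎

### 5.2. Choice of the primes

A real quadratic field is *$p$-rational* if its maximal pro-$p$ extension unramified outside $p$ is its cyclotomic $\mathbb Z_p$-extension. For each odd $p$ there are infinitely many such fields [BM21]. Fix two distinct ones, $F_1$ and $F_2$, such that $F'=F_1F_2$ meets $\mathbb Q(\mu_p)$ only in $\mathbb Q$. Let $\chi_1,\chi_2$ be their characters, let $\psi=\chi_1\chi_2$, and let $F$ be the field of $\psi$.

Fix also an extension $E/\mathbb Q$ that is unramified at $p$ and has group $A^+\simeq C_p^4$, and a basis $y_1,\dots,y_4$ of $A^+$. These choices do not depend on the parameter $n\geq1$ used below.

Let $\varepsilon$ be the mod $p$ cyclotomic character. For a character $\theta:G_{\mathbb Q}\to\mathbb F_p^\times$, let $\mathrm{Sel}(\theta)\subseteq H^1(\mathbb Q,\mathbb F_p(\theta))$ consist of the classes unramified outside $p$. Let $\mathrm{Sel}_0(\theta)$ consist of those which are also trivial at $p$.

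If $\theta$ is even of order two, then $\mathrm{Sel}(\theta)$ and $\mathrm{Sel}_0(\theta\varepsilon)$ are dual Selmer groups, and Wiles's formula [NSW08, (8.7.9)] gives
$$\dim\mathrm{Sel}(\theta)-\dim\mathrm{Sel}_0(\theta\varepsilon)=\dim H^2(\mathbb Q_p,\mathbb F_p(\theta))\ge0 .$$
By $p$-rationality, therefore,
$$\mathrm{Sel}(\chi_k)=0\quad\text{and}\quad\mathrm{Sel}_0(\chi_k\varepsilon)=0\qquad(k=1,2). \tag{5.2}$$

Let $q\equiv-1\pmod p$ be a prime at which $\theta$ is unramified, with $\theta(q)=\pm1$. Then $H^1(\mathbb Q_q,\mathbb F_p(\theta))$ is one-dimensional. Its nonzero classes are unramified if $\theta(q)=1$, and ramified if $\theta(q)=-1$. In the second case, Poitou–Tate duality [Rub00, Theorem 1.7.3] gives the following.

* **(PT)** If the dual of a Selmer group for $\theta$ restricts to zero at $q$, then dropping the unramified condition at $q$ produces a class ramified at $q$.

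**Proposition 5.2.** *There are distinct primes $q_1,\dots,q_4\equiv-1\pmod{p^{n+1}}$, unramified in $F'E$, with the following properties.*

1. *The Frobenius of $q_i$ in $A^+$ is $y_i$. The pair $(\chi_1(q_i),\chi_2(q_i))$ equals $(-1,1)$ for $i=1,2$ and $(1,-1)$ for $i=3,4$.*
2. *There are classes $\eta_i\in H^1(\mathbb Q,\mathbb F_p(\psi))$, $z_1,z_2\in H^1(\mathbb Q,\mathbb F_p(\chi_1))$ and $z_3,z_4\in H^1(\mathbb Q,\mathbb F_p(\chi_2))$ such that $\eta_i$ and $z_i$ are ramified at $q_i$ and unramified outside $pq_i$.*
3. *For $(i,j)\in\{(1,3),(1,4),(2,4)\}$, the class $z_i$ is nonzero at $q_j$ and $z_j$ is nonzero at $q_i$. The class $z_2$ is zero at $q_3$.*

*Proof.* The fields $F'$, $E$ and $\mathbb Q(\mu_{p^{n+1}})$ are linearly disjoint. Let $M$ be their compositum. The congruence and (1) prescribe the Frobenius of $q_i$ in the abelian group $\mathrm{Gal}(M/\mathbb Q)$.

We first record a form of Chebotarev's theorem. Take finitely many classes with coefficients in modules $\mathbb F_p(\theta)$, where the $\theta$ are nontrivial characters of $\mathrm{Gal}(M/\mathbb Q)$ that are trivial on the prescribed Frobenius. Suppose that the classes belonging to the same $\theta$ are linearly independent. They remain independent over $M$, since $H^1(\mathrm{Gal}(M/\mathbb Q),\mathbb F_p(\theta))=0$. By semisimplicity, they jointly map $G_M$ onto the direct sum of their coefficient modules. So we may prescribe, in addition to the Frobenius in $M$, which of these classes vanish at the prime.

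The characters $\psi\varepsilon$, $\chi_1$ and $\chi_2\varepsilon$ are distinct and nontrivial. The first is trivial on all four prescribed Frobenius elements. The other two are trivial on those of $q_3$ and $q_4$. We require $\mathrm{Sel}_0(\psi\varepsilon)$ to vanish at each $q_i$. Then (PT) and (5.2) supply the classes in (2).

Choose $q_1$ and $q_2$ in this way. For $i=1,2$, (PT) and (5.2) also give a class $u_i\in H^1(\mathbb Q,\mathbb F_p(\chi_2\varepsilon))$ that is trivial at $p$, ramified at $q_i$, and unramified elsewhere. Choose $q_3$ such that $z_1$ and $u_1$ are nonzero there and $z_2$ is zero. Choose $q_4$ such that $z_1,z_2,u_1,u_2$ are all nonzero there.

For $i\le2<j$, the local invariants of $z_j\cup u_i$ sum to zero and vanish away from $q_i$ and $q_j$. At these two primes, local duality is a perfect pairing of one-dimensional spaces. Hence $z_j$ is nonzero at $q_i$ if and only if $u_i$ is nonzero at $q_j$. This gives (3). ∎

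### 5.3. The extension

The pair $(\eta_1+\eta_3,\eta_2+\eta_4)$ cuts out a totally real field $N\supset F$ with $\mathrm{Gal}(N/\mathbb Q)=A^-\rtimes C_2$. Here $A^-\simeq C_p^2$, and $C_2$ acts by inversion. There is a basis $x_1,x_2$ of $A^-$ such that, with $x_3=x_1$ and $x_4=x_2$, the inertia group at $q_i$ is generated by $x_i$.

Put $\mathcal L=NF_1E\,\mathbb Q_\infty$. The maximal abelian subfield of $N$ is $F$, so
$$\mathcal G=\mathrm{Gal}(N/\mathbb Q)\times\mathrm{Gal}(F_1/\mathbb Q)\times A^+\times\Gamma$$
is the group in Theorem B. The group $P=\mathrm{Gal}(\mathcal L/F')=A^-\times A^+\times\Gamma$ is pro-$p$, so $\mu=0$. The set $S$ consists of $p$, $\infty$, the $q_i$, and the primes ramified in $F'E$.

Write $\mathcal G=P\rtimes\Delta$ with $\Delta\simeq\mathrm{Gal}(F'/\mathbb Q)$. Then $\mathrm{Gal}(\mathcal L/F)=P\times\langle\delta\rangle$, where $\delta\in\Delta$ generates the kernel of $\psi$. Let $\mathcal R=\Lambda(P)$, a commutative local ring. Let $\Psi:\mathrm{Gal}(\mathcal L/F)\to\mathcal R^\times$ be the inclusion on $P$, with $\Psi(\delta)=-1$. Modulo the maximal ideal, $\Psi$ is the quadratic character $\chi$ of $F'/F$. By (L3),
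$$\Theta=\Psi\bigl(\Phi_S(\mathcal L/F)\bigr)\in\mathcal R .$$

Put $X_i=(x_i-x_i^{-1})/2$ and $Y_i=y_i-1$, so that $X_3=X_1$ and $X_4=X_2$. Then
$$\mathcal R_n:=\mathcal R/(p,t^{p^n})=\mathcal P/(t^{p^n},X_i^p,Y_i^p).$$
This ring is graded by the degree in the $X_i$ and by the degree in the $Y_i$.

### 5.4. The leading term of $\Theta$

**Proposition 5.3.** *In $\mathcal R_n$ we have*
$$\Theta=f_0\cdot\det\bigl(2Y_i\delta_{ij}-X_il_{ij}\bigr)_{1\le i,j\le4}+(\text{terms of total degree}\ge5)$$
*with $f_0,l_{ij}\in\mathcal O$, where the order of $f_0$ is finite and independent of $n$. Moreover, $l_{13},l_{31},l_{14},l_{41},l_{24},l_{42}$ are units, while $l_{32}$ and all $l_{ii}$ are non-units.*

*Proof.* Let $\mathcal X$ be the part of $X_S$ on which $\delta=-1$. Proposition 2.1 for $\mathcal L/F$ gives an exact sequence $0\to\mathcal X\to Y^{\delta=-1}\to\mathcal R/t\mathcal R\to0$. All three terms are torsion and of projective dimension at most one, so their Fitting ideals multiply. Hence
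$$\mathrm{Fitt}_{\mathcal R}(\mathcal X)=(\Theta). \tag{5.3}$$

*Generators.* Let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$, and let it act on compact $\mathcal R$-modules $M$ through $\Psi$. Since $\delta$ acts as $-1$, inflation–restriction gives
$$H^1(G_{F,S},M)=\mathrm{Hom}_{\mathcal R}(\mathcal X,M).$$
Let $d:G_{F,S}\to\mathcal X$ be a cocycle corresponding to the identity map.

Let $W$ be the set of finite places $w\nmid p$ of $F$ above $S$ at which $\chi$ is unramified. It consists of the unique places $w_i$ above the $q_i$, together with a set $W_0$ that does not depend on $n$. For $w\in W$, let $\tau_w$ lift a generator of the maximal pro-$p$ quotient of the inertia group, and let $\sigma_w$ be a Frobenius lift. We arrange that $\Psi(\tau_{w_i})=x_i$, and that $\sigma_{w_i}=\phi_i^2$ for a Frobenius lift $\phi_i$ at $q_i$.

A homomorphism $\mathcal X\to\mathbb F_p$ that kills all $d(\tau_w)$ corresponds to a class in $H^1(F,\mathbb F_p(\chi))$ unramified outside $p$. Indeed, at a place $w\nmid p$ where $\chi$ ramifies, the cohomology of the inertia group vanishes. The group of such classes is $\mathrm{Sel}(\chi_1)\oplus\mathrm{Sel}(\chi_2)=0$. By Nakayama's lemma, the $d(\tau_w)$ generate $\mathcal X$. Write
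$$d(\sigma_w)=\sum_{w'\in W}l_{ww'}\,d(\tau_{w'}),\qquad l_{ww'}\in\mathcal R. \tag{5.4}$$

*Relations.* Apply $d$ to the tame relation $\sigma_w\tau_w=\tau_w^{\mathfrak Nw}\sigma_w$. As $\Psi(\tau_w)^{\mathfrak Nw}=\Psi(\tau_w)$, this gives
$$\bigl(\Psi(\sigma_w)-\nu_w\bigr)d(\tau_w)=\bigl(\Psi(\tau_w)-1\bigr)d(\sigma_w),\qquad\nu_w=\sum_{k=0}^{\mathfrak Nw-1}\Psi(\tau_w)^k .$$
So the rows of the square matrix $\beta$ with entries
$$\beta_{ww'}=\bigl(\Psi(\sigma_w)-\nu_w\bigr)\delta_{ww'}-\bigl(\Psi(\tau_w)-1\bigr)l_{ww'}$$
are relations among the generators. By (5.3), $\det\beta=u\Theta$ for some $u\in\mathcal R$.

Under the projection $\mathcal R\to\Lambda(\Gamma)$, the matrix $\beta$ becomes diagonal with entries $s_w=\chi(w)\bar\sigma_w-\mathfrak Nw$. These are nonzero modulo $p$, since $\bar\sigma_w\neq1$. The places in $W$ are unramified in $F'\mathbb Q_\infty/F$. So by (L1)–(L3), the image of $\Theta$ in $\Lambda(\Gamma)$ is divisible by $\prod_{w\in W}s_w$. It follows that $u$ is a unit.

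*The leading term.* The image of $\phi_i$ in $\mathrm{Gal}(N/\mathbb Q)$ has order two, and its image in $\Gamma$ lies in $\Gamma^{p^n}$. Hence $\Psi(\sigma_{w_i})=y_i^2$ in $\mathcal R_n$. Also $\nu_{w_i}=1$ in $\mathcal R_n$, because $q_i^2\equiv1\pmod{p^2}$.

Thus row $w_i$ of $\beta$ is $(2Y_i\delta_{w_iw'}-X_il_{w_iw'})_{w'}$ up to terms of degree at least two. For $w\in W_0$, row $w$ is $(s_w\delta_{ww'})_{w'}$ up to terms of positive degree. This proves the formula, with $l_{ij}$ and $f_0$ the images in $\mathcal O$ of $l_{w_iw_j}$ and $u^{-1}\prod_{w\in W_0}s_w$.

*Linking numbers.* Apply to (5.4) the homomorphism $\mathcal X\to\mathbb F_p$ given by $z_j$. If $\chi_k$ is the character belonging to $z_j$, we obtain
$$(l_{ij}\bmod t)\cdot z_j(\tau_{w_j})=z_j(\phi_i^2)=\bigl(1+\chi_k(q_i)\bigr)z_j(\phi_i).$$
Here $z_j(\tau_{w_j})\ne0$. The right-hand side vanishes for $i=j$. If exactly one of $i,j$ lies in $\{1,2\}$, it is nonzero precisely when $z_j$ is nonzero at $q_i$. Now use Proposition 5.2(3). ∎

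### 5.5. Proof of Theorem B

Choose $n$ by Lemma 5.1 for $\nu=\mathrm{ord}_t(f_0)+2b$. This is possible because $\mathrm{ord}_t(f_0)$ does not depend on $n$. Let $\mathcal L$ be the resulting field.

For $r\in\mathcal R$, write $r=r^++r^-$ for its decomposition into even and odd parts under the involution that inverts $A^-$ and fixes $A^+\times\Gamma$. The representation induced from $\Psi$ is the homomorphism $\rho:\Lambda\to M_2(\mathcal R)$ given by
$$\rho(r)=\begin{pmatrix}r^+&r^-\\ r^-&r^+\end{pmatrix}\quad(r\in\mathcal R),\qquad\rho(g)=\begin{pmatrix}\chi_1(g)&0\\0&\chi_2(g)\end{pmatrix}\quad(g\in\Delta).$$
Every matrix in its image has even diagonal entries and odd off-diagonal entries.

*Proof of (1).* Suppose that $x\in\Lambda$ has reduced norm $\Phi_S^T$, and write $\rho(x)=(\rho_{kl})$. Evaluating at all characters of $A^-\times A^+$ and using (L1), we find
$$\rho_{11}\rho_{22}-\rho_{12}\rho_{21}=\Theta\prod_{v\in T}\det\rho(1-\varphi_v). \tag{5.5}$$

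When $A^-$ is mapped to $1$, the representation $\rho$ becomes $\Psi_1\oplus\Psi_2$, where $\Psi_k$ is the product of $\chi_k$ and the projection $\mathcal G\to A^+\times\Gamma$. So $\rho_{kk}$ becomes $\Psi_k(x)$. By (L1), this is the image under $\Psi_k$ of $\Phi_S^T(F'E\mathbb Q_\infty/\mathbb Q)$.

The $q_i$ are unramified in this abelian extension. By (L2) and (L3), $\Psi_k(x)$ is therefore divisible by $\prod_{i}(1-q_i^{-1}\Psi_k(\phi_i))$. If $\chi_k(q_i)=-1$, the $i$th factor is congruent to $-Y_i$ modulo $(p,t^{p^n})$. Hence in $\mathcal R_n$ the parts of $X$-degree zero of $\rho_{11}$ and $\rho_{22}$ are divisible by $Y_1Y_2$ and $Y_3Y_4$ respectively.

We now work in $\mathcal R_n/I\mathcal R_n$. As $\rho_{11}$ and $\rho_{22}$ are even, their product has only terms of $X$-degree at least four. Let $B$ and $C$ be the parts of $X$-degree one of $\rho_{12}$ and $\rho_{21}$. The part of $X$-degree two of the left-hand side of (5.5) is then $-BC$.

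The part of $X$-degree two of the determinant in Proposition 5.3 is
$$-4\sum_{i<j}m_{ij}X_iX_j\prod_{k\ne i,j}Y_k,\qquad m_{ij}=l_{ij}l_{ji}-l_{ii}l_{jj}.$$
The terms with $(i,j)=(1,2)$ and $(3,4)$ lie in $I$. So do all terms of $X$-degree two and total degree at least five. Since $p\geq3$, the relations $X_i^p=Y_i^p=0$ do not affect the remaining terms. Thus (5.5) yields the congruence (5.1), with
$$f=4f_0\prod_{v\in T}\bigl(1-\chi_1(v)\bar\varphi_v\bigr)\bigl(1-\chi_2(v)\bar\varphi_v\bigr).$$

In $\mathcal O$, the element $1+\bar\varphi_v$ is a unit, and the order of $1-\bar\varphi_v$ is the number of places of $\mathbb Q_\infty$ above $v$. So $\mathrm{ord}_t(f)\le\nu$. By Proposition 5.3, $m_{13},m_{14},m_{24}$ are units and $m_{23}$ is not. This contradicts Lemma 5.1.

*Proof of (2).* Let $\mathfrak M_0\supseteq\Lambda$ be a maximal order. The orders $\mathfrak M_k=\Lambda+\mathfrak m^k\mathfrak M_0$ have finite index in $\mathfrak M_0$, and their intersection is $\Lambda$. The sets $\{x\in\mathfrak M_k:\mathrm{nr}(x)=\Phi_S^T\}$ are nested and compact in the $\mathfrak m$-adic topology. By (1) their intersection is empty, so one of them is empty. ∎

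**Remark 5.4.** The failure passes from $\mathcal L$ to the maximal totally real subfield of $\mathcal L(\mu_p)$ by [For24, Proposition 5.3]. So the conjecture also fails for extensions that come from a CM field containing $\mu_p$.

**Remark 5.5.** The proof of (1) allows $T=\emptyset$, and it uses only the direct factor of $\Lambda$ on which $\delta=-1$. It therefore also gives a negative answer to [NP19, Question 1.2], for the extension $NE/\mathbb Q$ and the even character $\chi_1$.

## References

* [BM21] Y. Benmerieme, A. Movahhedi, *Multi-quadratic $p$-rational number fields*, J. Pure Appl. Algebra 225 (2021); arXiv:2007.04864.
* [CR87] C. W. Curtis, I. Reiner, *Methods of representation theory II*, Wiley, 1987.
* [Die43] J. Dieudonné, *Les déterminants sur un corps non commutatif*, Bull. Soc. Math. France 71 (1943).
* [DR80] P. Deligne, K. Ribet, *Values of abelian $L$-functions at negative integers over totally real fields*, Invent. Math. 59 (1980).
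* [For24] B. Forrás, *An equivariant $p$-adic Artin conjecture*, arXiv:2404.15078.
* [For25] B. Forrás, *Graduated orders over completed group rings and conductor formulæ*, arXiv:2502.15560.
* [FW79] B. Ferrero, L. Washington, *The Iwasawa invariant $\mu_p$ vanishes for abelian number fields*, Ann. of Math. 109 (1979).
* [Gre83] R. Greenberg, *On $p$-adic Artin $L$-functions*, Nagoya Math. J. 89 (1983).
* [Hes97] L. Hesselholt, *Witt vectors of non-commutative rings and topological cyclic homology*, Acta Math. 178 (1997).
* [Iwa73] K. Iwasawa, *On the $\mu$-invariants of $\mathbb Z_\ell$-extensions*, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, 1973.
* [Kak13] M. Kakde, *The main conjecture of Iwasawa theory for totally real fields*, Invent. Math. 193 (2013).
* [Koc02] H. Koch, *Galois theory of $p$-extensions*, Springer, 2002.
* [NP19] A. Nichifor, B. Palvannan, *On free resolutions of Iwasawa modules*, Doc. Math. 24 (2019); arXiv:1707.01485.
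* [NSW08] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer, 2008.
* [Rub00] K. Rubin, *Euler systems*, Princeton University Press, 2000.
* [RW04] J. Ritter, A. Weiss, *Toward equivariant Iwasawa theory, II*, Indag. Math. 15 (2004).
* [RW11] J. Ritter, A. Weiss, *On the "main conjecture" of equivariant Iwasawa theory*, J. Amer. Math. Soc. 24 (2011).
* [Ser78] J.-P. Serre, *Sur le résidu de la fonction zêta $p$-adique d'un corps de nombres*, C. R. Acad. Sci. Paris 287 (1978).
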